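\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$ \textit{Step #1: #2.}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp thresholds and generic relaxation for Kuramoto oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C15, 34D06, 35B40, 35Q83, 92B25}
\keywords{Kuramoto model, synchronization, order parameter, relaxation time, partially locked state}

\begin{document}

\begin{abstract}
We study the Kuramoto--Sakaguchi equation at large coupling $K$. For frequencies in $[-W,W]$ and initial order parameter $R_0$, Morales and Poyato proved exponential convergence to the global equilibrium when $W/K\lesssim R_0^3$. We weaken this condition to $W/K\lesssim R_0^{3/2}$, and the exponent is optimal. In fact we find the coupling threshold and the relaxation time, up to universal constants, in terms of $R_0$ and the $L^2$ norm of the datum. We then remove both the dependence on the datum and the compact support. For a frequency density with finite variance and regular tails, and every $K$ beyond a value depending only on this density, an open dense set of data converges modulo rotation to a partially locked state. The main steps are: 1) a mean-square estimate for majority clusters; 2) an instability estimate for antipodal mass; 3) the exclusion of bipolar states at large times; 4) a contraction estimate at complex frequencies. For the particle system, we improve the phase-locking condition of Ha and Ryoo and disprove their conjecture on the pathwise critical coupling as it is stated.
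\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper addresses two questions about the Kuramoto--Sakaguchi equation. How large must the coupling be, and how long must one wait, for a given initial density to synchronize? Is there a coupling, determined by the frequency distribution alone, beyond which generic densities synchronize? We answer the first up to universal constants, and the second in the affirmative. We begin with the model and its coherent states, then review earlier work and state the results.

\subsection{The Kuramoto model}
The model \cite{K} couples $N$ phases $\theta_j\in\T=\R/2\pi\mathbb Z$, with natural frequencies $\omega_j$, through
\begin{equation}\label{particle}
\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j).
\end{equation}
Its mean-field limit is the Kuramoto--Sakaguchi equation on $\T\times\R$,
\begin{equation}\label{KS}
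\partial_tf+\partial_\theta\big((\omega-KR\sin(\theta-\phi))f\big)=0,\qquad z=Re^{i\phi}=\int e^{i\theta}f\,d\theta\,d\omega .
\end{equation}
For each probability measure $f_0$ there is a unique solution $f_t$. It is transported by the characteristics and depends continuously on $f_0$ \cite{L}. Empirical measures of \eqref{particle} are particular solutions. The frequency marginal $g$ is conserved. Unless stated otherwise, we take $g$ centered with finite variance $\sigma^2$. We write $R_0=R(0)$, and $\lesssim$ denotes an inequality up to a universal constant.

\subsection{Locked and partially locked states}
Given $R_\infty>0$ and $\Omega_\infty\in\R$, put $x=(\omega-\Omega_\infty)/(KR_\infty)$. Let $f_\infty$ have marginal $g$ and conditional laws
\begin{equation}\label{pls}
\delta_{\arcsin x}\quad\text{if }|x|\le1,\qquad \frac{\sqrt{x^2-1}}{2\pi|x-\sin\theta|}\,d\theta\quad\text{if }|x|>1 .
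\end{equation}
If $\int e^{i\theta}df_\infty=R_\infty$, then $f_\infty(\theta-\Omega_\infty t,\omega)$ solves \eqref{KS}, and $f_\infty$ is called a \emph{partially locked state}.

Suppose that $g$ is supported in $[-W,W]$ and that $W/K$ is small. Then the equation $R=\int(1-\omega^2/(KR)^2)^{1/2}dg$ has exactly one root in $[1/2,1]$, since its right side is close to $1$ and has small derivative. This root and $\Omega_\infty=0$ give a state in which every oscillator is locked. That state, up to rotation, is the \emph{global equilibrium}.

\subsection{Statement of the problem and main results}
Convergence for data confined to an arc was studied in \cite{CCHKK}, and concentration from general data in \cite{HKMP}. Morales and Poyato \cite[Theorem 1.1]{MP} proved that, for $f_0\in C^1$ and a small universal $c$, the condition $W/K\le cR_0^3$ implies
\begin{equation}\label{MP}
W_2(f_t,f_\infty)\lesssim e^{-K(t-T_0)/40}\ \text{ for }t\ge T_0,\qquad T_0\lesssim\frac1{KR_0^2}\log\Big(1+W^{1/2}\|f_0\|_2+\frac1{R_0}\Big).
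\end{equation}
Here $W_2$ is the quadratic Wasserstein distance and $f_\infty$ is a global equilibrium. For the particle system, Ha and Ryoo \cite[Theorem 3.2]{HR} proved phase-locking, without a rate, when $K>1.6\,D/R_0^2$, where $D=\max_{j,k}|\omega_j-\omega_k|$. To our knowledge, $2$ is the best exponent of $R_0$ obtained so far.

When $g$ has unbounded support, one expects convergence to a partially locked state for all data off the stable manifold of the incoherent state; see \cite{S,DF}. The results we know of are local \cite{DFG,DF}, or rely on the finite-dimensional reduction of Ott and Antonsen for rational $g$ \cite{OA1,OA2}.

Our first result is quantitative. For $R_0,\ell\in(0,1]$ define
\[
\mathcal T=\mathcal T(R_0,\ell)=\frac1{R_0+\ell^2}\log\Big(2+\frac{R_0}{\ell^2}+\frac{\ell^2}{R_0}\Big).
\]

\begin{theorem}\label{A}
There is a universal $c\in(0,1)$ with the following property. Let $f_0\in L^2$ be a probability density with $R_0>0$ and with $g$ supported in $[-W,W]$. Let $\ell\in(0,1]$ satisfy $2W\|f_0\|_2^2\le1/\ell$. If
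\begin{equation}\label{hyp}
\frac WK\le c\qquad\text{and}\qquad\frac\sigma K\le c\,R_0\sqrt{R_0+\ell^2},
\end{equation}
then $R(t)\ge\frac45R_0$ for all $t\ge0$. Moreover, there are a global equilibrium $f_\infty$ and a time $T_0\lesssim\mathcal T/K$ such that
\[
R(t)\ge0.99\quad\text{and}\quad W_2(f_t,f_\infty)\lesssim e^{-K(t-T_0)/5}\qquad\text{for }t\ge T_0 .
\]
\end{theorem}

In particular, $W/K\le cR_0^{3/2}$ suffices, and $T_0\lesssim(KR_0)^{-1}\log(2+W^{1/2}\|f_0\|_2)$. For fixed $\ell$, the threshold is linear in $R_0$ and the time is logarithmic in $1/R_0$. Both bounds are sharp in both parameters.

\begin{theorem}\label{B}
There are universal $c_0,C_0>0$ such that the following holds for all $R_0,\ell\in(0,c_0]$ and $W>0$. Among the smooth densities $f_0$ with order parameter $R_0$, with $g$ centered and supported in $[-W,W]$, and with $2W\|f_0\|_2^2\le1/\ell$,
\begin{itemize}
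\item[(i)] there is one for which $R(t)\le1/2$ for all $t\ge0$, at some coupling $K$ satisfying $W/K\le C_0R_0\sqrt{R_0+\ell^2}$;
\item[(ii)] there is one for which $R(t)\le1/2$ for $0\le t\le\mathcal T/(C_0K)$, at all large couplings $K$.
\end{itemize}
\end{theorem}

Thus a condition that covers every datum must involve $R_0$. For generic data it need not, and compact support is not needed either. Let $X_g$ be the set of probability densities on $\T\times\R$ with marginal $g$, with the $L^1$ topology.

\begin{theorem}\label{C}
Let $g$ be a centered probability density with finite variance $\sigma^2$. Assume that, for some $L$, it is $C^2$ on $\{|\omega|>L\}$ and
\begin{equation}\label{tails}
\int_{|\omega|>L}\omega^2\big(|g'|+|g''|\big)\,d\omega<\infty .
\end{equation}
Then there is $K_*(g)$ such that, for every $K\ge K_*(g)$, there is a partially locked state $f_\infty$ with the following property. Each $f_0\in X_g$ satisfies exactly one of:
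\begin{itemize}
\item[(I)] $R(t)\to R_\infty$, $\dot\phi(t)\to\Omega_\infty$ and $W_2\big(f_t(\,\cdot+\phi(t),\cdot\,),f_\infty\big)\to0$ as $t\to\infty$;
\item[(II)] $R(t)\le40(\sigma/K)^{2/3}$ for all $t\ge0$.
\end{itemize}
The data satisfying {\rm(I)} form an open and dense subset of $X_g$.
\end{theorem}

Gaussians and all compactly supported densities are admissible, and no symmetry or unimodality is assumed. Alternative (II) does occur, for instance for $f_0=g/2\pi$. If $g$ has compact support, $f_0\in L^2$ and $K$ is large, then Theorem \ref{A}, applied from a late time, makes the convergence in (I) exponential.

Our method also applies to the particle system.

\begin{corollary}\label{D}
Let the frequencies in \eqref{particle} be centered and lie in $[-W,W]$. If $R_0>0$ and $W/K\le R_0^{3/2}/250$, then the solution converges to an equilibrium.
\end{corollary}

In Section \ref{s:particles} we also disprove \cite[Conjecture 2.1]{HR} as it is stated.

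The results have some limits. The constant $K_*(g)$ comes from a compactness argument, and we say nothing about couplings near the onset of synchronization. For unbounded frequencies we obtain no rate. The exponent $1/5$ in Theorem \ref{A} is not optimized.

\subsection{Ingredients}
The proofs combine the following tools.
\begin{itemize}
\item[-] The evolution of the dissipation, from \cite[Theorem 3.1]{MP}. Our last step in the proof of Theorem \ref{A} follows \cite[Section 3]{MP}.
\item[-] Invariant arcs carrying more than half of the mass, as in \cite{HR} and \cite[Section 4.1]{MP}. The new point is to control their variance as well as their diameter.
\item[-] The M\"obius structure of the flow at each frequency \cite{MMS}. It replaces the sliding norms of \cite{MP}.
\item[-] Attraction to the Ott--Antonsen manifold, found in \cite{OA2}; see \cite{DF} for a rigorous treatment of regular data. We prove a version for integrable data.
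\item[-] Three classical devices: invariant cones, topological shooting, and almost analytic extensions.
\end{itemize}

\section{Strategy}

\subsection{The system}
Replace $t$ by $Kt$ and $\omega$ by $\omega/K$. This sets $K=1$, turns $W$ and $\sigma$ into $W/K$ and $\sigma/K$, and leaves $W\|f_0\|_2^2$ unchanged. We use these units in Sections 2--6.

The characteristics, lifted to $\R$ when convenient, solve
\[
\dot\theta=v:=\omega-R\sin\psi,\qquad\psi:=\theta-\phi .
\]
We write $\av{\cdot}$ for the average over characteristics with respect to $f_0$. Then $\av{\sin\psi}=\av v=0$, and $R\cos(\vartheta-\phi)=\av{\cos(\theta-\vartheta)}$ for every angle $\vartheta$. Put
\[
\eta=\av{\sin^2\psi},\qquad\I=\av{v^2}.
\]
From $\dot z=i\av{ve^{i\theta}}$ we get $\dot R=-\av{v\sin\psi}$ wherever $R>0$. The Cauchy--Schwarz and triangle inequalities then give
\begin{equation}\label{dR}
\dot R\ge R\eta-\sigma\sqrt\eta,\qquad R\dot R\ge\I-\sigma\sqrt\I,\qquad\sqrt\I\ge R\sqrt\eta-\sigma .
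\end{equation}
Since $\dot v=\im(\dot ze^{-i\theta})-vR\cos\psi$, we have
\begin{equation}\label{dI}
\dot\I=2|\dot z|^2-2\av{v^2R\cos\psi}=-\av{\av{(v-v')^2\cos(\theta-\theta')}},
\end{equation}
where the double bracket averages over pairs of characteristics. Any such pair satisfies
\begin{equation}\label{pair}
\frac d{dt}(\theta-\theta')=\omega-\omega'-2R\cos\Big(\frac{\theta+\theta'}2-\phi\Big)\sin\frac{\theta-\theta'}2 .
\end{equation}

\subsection{Majority clusters and antipodal mass}
By \eqref{dR}, $R$ can decrease only when $\eta\le\sigma^2/R^2$, that is, when the mass is close to the two poles $\phi$ and $\phi+\pi$. The cluster at $\phi$ then holds a majority. Section \ref{s:cluster} shows that its variance stays of order $\sigma^2/R^2$, and that $R$ loses at most a multiple of this amount. The loss is harmless when $\sigma^2\ll R^3$, which explains the exponent $3/2$.

Contraction near $\phi$ forces expansion near the antipode. An $L^2$ datum cannot keep its antipodal mass concentrated, so $\eta$ grows, and then so does $R$. Section \ref{s:time} measures the duration of this process, and Section \ref{s:sharp} constructs the matching examples.

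\subsection{Generic data}
At large times, the moments of $f_t$ are averages of powers of one bounded holomorphic function of $\omega$. Such a function cannot be close to $1$ on a substantial part of the real line and to $-1$ on another. Bipolar states are therefore eventually excluded. Section \ref{s:generic} deduces that a solution with small $R$ is unstable, and that otherwise $R$ comes close to $1$. There a contraction estimate identifies the limit.

\section{Majority clusters and lower bounds on the order parameter}\label{s:cluster}

In this section $f_0$ is any probability measure, and only the variance of $g$ is used. The first lemma brings the solution close to a bipolar state.

\begin{lemma}[\textbf{Growth until a bipolar time}]\label{fast}
Let $a>0$, $R(s_0)>0$ and $\sigma^2\le aR(s_0)^3/4$. Let $s\ge s_0$ be the first time at which $\eta\le aR$. Then $R$ is nondecreasing on $[s_0,s]$, and
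\[
s-s_0\le\frac2{aR(s_0)},\qquad\int_{s_0}^sR\,dt\le\frac2a\log\frac{R(s)}{R(s_0)} .
\]
\end{lemma}

\begin{proof}
While $\eta>aR$ and $R\ge R(s_0)$, we have $R\sqrt\eta\ge2\sigma$. Hence \eqref{dR} gives $\dot R\ge aR^2/2$. Integrate this after dividing by $R^2$, and again after dividing by $R$.
\end{proof}

\begin{lemma}[\textbf{Persistence of the majority cluster}]\label{cluster}
Let $0<\delta\le1/10$ and $r=R(s)>0$. Assume that
\[
\eta(s)\le\frac{\delta^2r}{40},\qquad\sigma\le\frac{\delta r^{3/2}}{25}.
\]
Let $J(t)\subset\R$ be the interval of phases, at time $t$, of the characteristics which at time $s$ lie in
\[
A=[\phi(s)-\delta,\phi(s)+\delta]\times[-\delta r/5,\delta r/5].
\]
Suppose that at each time in $[s,s']$ at least one of the following holds:
\[
{\rm(a)}\ \ R\le r/(4\delta),\qquad\qquad{\rm(b)}\ \ \eta\le1/8 .
\]
Then, throughout $[s,s']$,
\[
|J|\le2\delta,\qquad R\ge\tfrac45r,\qquad R\cos(\vartheta-\phi)\ge r/4\ \text{ for }\vartheta\in J.
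\]
At the times when {\rm(b)} holds, also $\cos(\vartheta-\phi)\ge1/2$ on $J$.
\end{lemma}

\begin{proof}
\step1{The mass of the cluster} Let $m=f_s(A)$. For $\delta\le|\psi|\le\pi$ we have
\begin{equation}\label{trig}
1+\cos\psi=\frac{\sin^2\psi}{1-\cos\psi}\le\frac{3\sin^2\psi}{\delta^2};
\end{equation}
this holds for any $\delta\in(0,1]$. By Chebyshev's inequality in $\omega$,
\[
1+r=\av{1+\cos\psi(s)}\le2m+\frac{3\eta(s)}{\delta^2}+\frac{50\sigma^2}{\delta^2r^2}.
\]
Thus $2m-1\ge0.845\,r$, and in particular $m>1/2$.

\step2{Diameter and variance} Suppose that $R\cos(\cdot-\phi)\ge r/4$ on $J$ during $[s,t]$. By \eqref{pair}, the distance $d$ between two characteristics issued from $A$ satisfies $\dot d\le|\omega-\omega'|-rd/5$ while $d\le1$. Therefore
\[
d(t)\le\max\{d(s),\,5|\omega-\omega'|/r\}\le2\delta .
\]
Let $\bar\theta\in J(t)$ be the mean phase of the mass issued from $A$. Integrating against $f_s$,
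\[
\int_A(\theta(t)-\bar\theta)^2=\frac1{2m}\iint_{A\times A}d(t)^2\le\int_A\psi(s)^2+\frac{25\sigma^2}{r^2}\le2\eta(s)+\frac{25\sigma^2}{r^2}\le\frac r{1000}.
\]
Consequently, at time $t$,
\[
R\cos(\bar\theta-\phi)=\av{\cos(\theta-\bar\theta)}\ge m-\frac r{2000}-(1-m)\ge\frac45r .
\]

\step3{The continuity argument} If (a) holds at time $t$, then on $J$ we have $R\cos(\vartheta-\phi)\ge\frac45r-2\delta R\ge\frac3{10}r$.

If (b) holds, then $m>1/2$ shows that some $\vartheta\in J$ has $\sin^2(\vartheta-\phi)\le1/4$. Since $\cos(\vartheta-\phi)>0$, this point is within $\pi/6$ of $\phi$. All of $J$ is then within $\pi/6+2\delta<\pi/3$ of $\phi$. So $\cos(\vartheta-\phi)\ge1/2$ and $R\cos(\vartheta-\phi)\ge\frac25r$ on $J$.

In both cases the assumption of Step 2 is strictly improved. It holds strictly at time $s$, so it holds on $[s,s']$.
\end{proof}

\begin{proposition}[\textbf{Lower bound}]\label{lower}
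If $R_0>0$ and $\sigma\le R_0^{3/2}/250$, then $R(t)\ge\frac45R_0$ for all $t\ge0$. Moreover, there is a time $s$, with $R(s)\ge R_0$, such that Lemma \ref{cluster} applies on $[s,\infty)$ with $\delta=1/10$.
\end{proposition}

\begin{proof}
Suppose that $R(t)<R_0$, and let $s$ be the last time before $t$ at which $R=R_0$. Then $\dot R(s)\le0$, so $\eta(s)\le\sigma^2/R_0^2\le R_0/4000$ by \eqref{dR}. Condition (a) holds on $[s,t]$ with $\delta=1/10$, and Lemma \ref{cluster} gives $R(t)\ge\frac45R_0$.

For the second claim, choose $s_0$ with $R(s_0)\ge\max\{R_0,\frac12\sup R\}$ and apply Lemma \ref{fast} with $a=1/4000$. The resulting time $s$ satisfies $\sup R\le2R(s)$, so (a) holds forever.
\end{proof}

Away from bipolar states, $R$ grows exponentially under a weaker condition on $\sigma$.

\begin{lemma}[\textbf{Exponential growth}]\label{kick}
Suppose that $R(s),\eta(s)>0$ and $\sigma\le R(s)\sqrt{\eta(s)}/6$. If $R(s)<\eta(s)/24$, then $\dot R\ge\eta(s)R/12$ from time $s$ until $R$ reaches $\eta(s)/24$.
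\end{lemma}

\begin{proof}
Let $p=\sqrt\I/R$ and $p_0=p(s)$. By \eqref{dR}, $p_0\ge\frac56\sqrt{\eta(s)}$, so $\sigma/R(s)\le p_0/5$. While $p\ge p_0/2$, the second inequality in \eqref{dR} shows that $R$ increases, with $\dot R\ge Rp^2/2$. By \eqref{dI}, $\dot\I\ge2\dot R^2-2R\I$. Hence
\[
\frac{\dot p}p\ge\frac{\dot R}R\cdot\frac{R\dot R-\I}\I-R\ge-\frac{\sigma\dot R}{R\sqrt\I}-R,
\qquad\text{so}\qquad
\dot p\ge-\Big(\frac\sigma{R^2}+\frac4{p_0}\Big)\dot R .
\]
It follows that $p\ge p_0-\sigma/R(s)-4R/p_0$, which exceeds $p_0/2$ as long as $R\le p_0^2/16$. Thus $\dot R\ge p_0^2R/8$ until $R=p_0^2/16$. Finally, $p_0^2\ge\frac23\eta(s)$.
\end{proof}

\section{Instability of antipodal mass and the relaxation time}\label{s:time}

We now prove Theorem \ref{A}, assuming its hypotheses with $c$ small. Since
\[
\frac d{dt}\|f_t\|_2^2=\int R\cos\psi\,f_t^2\le R\|f_t\|_2^2,
\]
the Cauchy--Schwarz inequality gives the following bound. If all $\omega$-sections of a Borel set $E$ have Lebesgue measure at most $l$, then
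\begin{equation}\label{nonconc}
f_t(E)\le(l/\ell_t)^{1/2},\qquad\ell_t:=\ell\exp\Big(-\int_0^tR\Big)\ge\ell e^{-t}.
\end{equation}
We also note that $(R_0+\ell^2)^{-1}+1+\log(1/\ell)\lesssim\mathcal T$.

\begin{lemma}[\textbf{Instability of antipodal mass}]\label{mobius}
Let $\theta_*$ be a characteristic of frequency $\omega$ with $\int_s^tR\cos(\theta_*-\phi)\ge\Lambda$. Let $B\subset\T$ be a Borel set at distance at least $d\in(0,\pi]$ from $\theta_*(t)$. Then the phases at time $s$ which the flow of frequency $\omega$ carries into $B$ at time $t$ have measure at most $|B|e^{-\Lambda}/\sin^2(d/2)$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the flow map from time $s$ to time $t$. Along each characteristic, $\Theta'=\exp(-\int_s^tR\cos\psi)$. For equal frequencies, \eqref{pair} gives
\[
\frac d{dt}\log\sin^2\frac{\theta-\theta_*}2=-R\cos(\theta-\phi)-R\cos(\theta_*-\phi).
\]
Therefore
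\[
\sin^2\frac{\theta(t)-\theta_*(t)}2=\Theta'(\theta(s))\,\Theta'(\theta_*(s))\sin^2\frac{\theta(s)-\theta_*(s)}2 .
\]
Hence $\Theta'\ge e^\Lambda\sin^2(d/2)$ on $\Theta^{-1}(B)$.
\end{proof}

\subsection{Reaching a universal order parameter}
Fix $r_1=1/200$.

\begin{proposition}\label{reach}
We have $R\ge\frac45R_0$ at all times, and $R(t_1)\ge r_1$ for some $t_1\lesssim\mathcal T$.
\end{proposition}

\begin{proof}
\step1{Very small order parameters} By \eqref{nonconc}, the phases within $\ell/16$ of the two poles initially carry mass at most $1/2$. Hence $\eta(0)\ge\frac12\sin^2(\ell/16)\ge\ell^2/600$. Put
\[
\rho=\max\{R_0,\ell^2/14400\},
\]
which is comparable to $R_0+\ell^2$. If $\rho=R_0$, set $s_0=0$. Otherwise \eqref{hyp} allows us to use Lemma \ref{kick}, and $\dot R\ge\ell^2R/7200$ until the time $s_0$ at which $R=\rho$. In that case $s_0\le7200\,\ell^{-2}\log(\rho/R_0)$ and $\int_0^{s_0}R\le1/2$. In both cases, for $c$ small,
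\[
s_0\lesssim\mathcal T,\qquad R(s_0)=\rho,\qquad\ell_{s_0}\ge\ell/2,\qquad\sigma\le\rho^{3/2}/250 .
\]
Proposition \ref{lower} gives $R\ge\frac45\rho$ after $s_0$, which proves the first claim.

\step2{Formation of a cluster} Apply Lemma \ref{fast} from $s_0$ with $a=1/4000$. We obtain a time $s$ such that, with $r=R(s)\ge\rho$,
\begin{equation}\label{ells}
s-s_0\lesssim1/\rho,\qquad\eta(s)\le r/4000,\qquad\ell_s\ge\tfrac12\ell\,(\rho/r)^{8000}.
\end{equation}
If $r\ge r_1$ we are done. Otherwise let $s'>s$ be the first time at which $R=r_1$ or $\eta=1/8$. Lemma \ref{cluster} applies on $[s,s']$ with $\delta=1/10$ and condition (b).

\step3{Spreading of the antipodal mass} For $t\in[s,s']$ let $\tau=\int_s^tR$. For each $|\omega|\le r/50$, the characteristic issued from $(\phi(s),\omega)$ stays within $\pi/3$ of $\phi$. Let $B$ be the arc centered at $\phi(t)+\pi$ with half-length
\[
\xi=\min\{1,\ell_se^{\tau/2}/128\}.
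\]
Lemma \ref{mobius} applies with $\Lambda=\tau/2$ and $d=\pi/3$. Using \eqref{nonconc} at time $s$, and Chebyshev's inequality for the remaining frequencies, we get
\[
f_t(B\times\R)\le\Big(\frac{8\xi e^{-\tau/2}}{\ell_s}\Big)^{1/2}+\frac{2500\sigma^2}{r^2}\le\frac14+\frac r{25}.
\]
On the other hand, \eqref{trig} applied to $\psi-\pi$ gives
\[
1-R=\av{1-\cos\psi}\le2f_t(B\times\R)+3\eta/\xi^2 .
\]
As $R,r\le r_1$, we obtain $\eta\ge\xi^2/7$. Since $\eta\le1/8$, this forces $\xi<1$. Thus $\eta\ge qe^\tau$ with $q=\ell_s^2/(7\cdot2^{14})$. By \eqref{dR} and $R\ge\frac45r$,
\[
\frac{dR}{d\tau}\ge\frac\eta2-\frac{\sigma^2}{2R^2}\ge\frac{qe^\tau-r}2 .
\]
Let $\tau_1=\log(1+2r/q)$. For $\tau\ge\tau_1$ the right side is at least $\frac r2e^{\tau-\tau_1}$, and so $R\ge\frac r2e^{\tau-\tau_1}$. Using \eqref{ells},
\[
s'-s=\int\frac{d\tau}R\le\frac{5\tau_1}{4r}+\frac2r\lesssim\frac1r\Big(\log\Big(2+\frac\rho{\ell^2}\Big)+\log\frac r\rho\Big)\lesssim\frac1\rho\log\Big(2+\frac\rho{\ell^2}\Big)\lesssim\mathcal T .
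\]

\step4{Leaving the bipolar regime} If $R(s')<r_1$, then $\eta(s')=1/8$. Since $R(s')\ge\frac45\rho$ and $\sigma\le\rho/250$, Lemma \ref{kick} applies at $s'$. The order parameter reaches $1/192>r_1$ within a further time $96\log(1/R(s'))\lesssim1/\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Take $\delta=r_1/4$, and choose $c$ so small that $W\le\delta r_1^{3/2}/25$.

\step1{Concentration} Lemma \ref{fast}, applied from $t_1$ with $a=\delta^2/40$, gives a time $s\lesssim\mathcal T$ at which the hypotheses of Lemma \ref{cluster} hold with $r\ge r_1$. Condition (a) is automatic because $r/(4\delta)\ge1$. Hence the cluster $J(t)$ persists on $[s,\infty)$, and it contains a characteristic of every frequency in $[-W,W]$.

Let $\tilde J(t)\subset\T$ be the $\delta$-neighborhood of $J(t)$, and let $\mu(t)$ be the mass outside it. Suppose that $R\cos(\cdot-\phi)\ge\kappa$ on $J$ at all times after some $t'\ge s$. Then Lemma \ref{mobius} and \eqref{nonconc} give
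\[
\mu(t)\lesssim\ell^{-1/2}e^{t'/2}e^{-\kappa(t-t')/2}\qquad(t\ge t').
\]
With $t'=s$ and $\kappa=r_1/4$, we find $t_2\lesssim\mathcal T$ such that $\mu\le\delta$ on $[t_2,\infty)$. On this interval, for $\vartheta\in J$,
\[
R\cos(\vartheta-\phi)=\av{\cos(\theta-\vartheta)}\ge(1-\delta)\cos3\delta-\delta\ge0.99 .
\]
With $t'=t_2$ and $\kappa=0.99$, we then find $T_0\ge t_2$ such that $T_0\lesssim\mathcal T$ and $\mu(t)\le e^{-0.49(t-T_0)}$ for $t\ge T_0$.

\step2{Convergence} Pairs of points in $\tilde J$ satisfy $\cos(\theta-\theta')\ge1/2$. Also $|v|\le2$ and $\av{\av{(v-v')^2}}=2\I$. So \eqref{dI} gives $\dot\I\le-\I+C\mu$ with $C$ universal, and hence $\I(t)\lesssim e^{-0.49(t-T_0)}$. It follows that $\theta(t)$ has a limit $\theta_\infty$ in $L^2(f_0)$, with
\[
\av{|\theta(t)-\theta_\infty|^2}^{1/2}\le\int_t^\infty\sqrt\I\lesssim e^{-(t-T_0)/5}.
\]
In particular $z(t)\to R_\infty e^{i\phi_\infty}$ with $R_\infty\ge0.99$. Since $\I\to0$, we have $R_\infty\sin(\theta_\infty-\phi_\infty)=\omega$ almost everywhere. Since $\mu\to0$, we have $\cos(\theta_\infty-\phi_\infty)>0$ almost everywhere. Thus the law $f_\infty$ of $(\theta_\infty,\omega)$ is a global equilibrium. The coupling of $(\theta(t),\omega)$ with $(\theta_\infty,\omega)$ gives the bound on $W_2$. \qed

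\section{Optimality of the threshold and of the time}\label{s:sharp}

We prove Theorem \ref{B}. Fix a smooth probability density $h$ supported in $[1,2]$. For $0<\lambda\le1/10$ put
\[
F(\theta,\omega)=\frac1\lambda\Big[m\,h\Big(\frac\theta\lambda\Big)+(1-m)\,h\Big(\frac{\pi-\theta}\lambda\Big)\Big]\frac2W\,h\Big(\frac{2\omega}W\Big),
\]
and let $f_0(\theta,\omega)=\frac12\big(F(\theta,\omega)+F(-\theta,-\omega)\big)$. Then $z(0)=(2m-1)\int\cos(\lambda u)h(u)\,du$, and we choose $m\in[1/2,1]$ so that $z(0)=R_0$. Moreover $2W\|f_0\|_2^2\le1/(c_1\lambda)$ for a universal $c_1\in(0,1]$.

The symmetry $(\theta,\omega)\mapsto(-\theta,-\omega)$ is preserved by the equation, so $z=x$ is real. In rescaled units,
\begin{equation}\label{sym}
\dot\theta=\omega-x\sin\theta,\qquad\dot x=x\av{\sin^2\theta}-\av{\omega\sin\theta}.
\end{equation}

\subsection{Proof of (i)}
Let $c$ be the constant of Theorem \ref{A}, and set
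\[
H=\frac{216}{cc_1},\qquad\lambda=15H\sqrt{R_0+\ell^2},\qquad w=108R_0\lambda,\qquad K_0=\frac Ww .
\]
Then $c_1\lambda\ge\ell$, so $f_0$ is admissible. For $c_0$ small we have $\lambda\le1/10$ and $w\le\min\{c,10^{-3}\}$.

\step1{At $K=K_0$ the order parameter changes sign} As long as no characteristic issued from the support has moved by more than $\lambda/2$, all of them satisfy
\[
\lambda/3\le|\sin\theta|\le3\lambda,\qquad\omega\sin\theta\ge w\lambda/6 .
\]
By \eqref{sym}, $x$ then decreases, with $\dot x\le9R_0\lambda^2-w\lambda/6=-9R_0\lambda^2$. So $x$ reaches $-HR_0$ at a time $t_*\le H/\lambda^2$, provided the restriction on the displacement lasts that long. It does, because up to that time the displacement is at most
\[
(w+3\lambda HR_0)\frac H{\lambda^2}\le\frac{111H^2R_0}\lambda<\frac\lambda2 .
\]
Also $\int_0^{t_*}|x|\le H^2R_0/\lambda^2\le1/2$. Hence $f_{t_*}$ satisfies the norm bound of Theorem \ref{A} with $\ell'=c_1\lambda/2$. By the choice of $H$, $w=c\,(HR_0)\,\ell'$, so Theorem \ref{A} applies from time $t_*$. Therefore $x$ never vanishes again, and eventually $x\le-0.99$.

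\step2{Shooting in $K$} Keep $f_0$ fixed and define
\[
U_\pm=\{K\ge K_0:\ \pm x(t)>1/2\text{ for some }t\ge0\}.
\]
Both sets are relatively open in $[K_0,\infty)$. They are disjoint: since $W/K\le10^{-3}$, Proposition \ref{lower} shows that $x$ cannot vanish after $|x|$ has exceeded $1/2$. Step 1 gives $K_0\in U_-$. Theorem \ref{A}, applied from time $0$, shows that all large $K$ lie in $U_+$. By connectedness, some $K\ge K_0$ lies in neither set. This proves (i) for any $C_0\ge1620H$. \qed

\subsection{Proof of (ii)}
Take $\lambda=\ell/c_1$. As $K\to\infty$, the rescaled solution converges on bounded time intervals to the solution of \eqref{sym} with $\omega=0$. For the latter, $x>0$. With $\tau=\int_0^tx$, we have $|\sin\theta|\le2\lambda e^\tau$ and $dx/d\tau=\av{\sin^2\theta}$. Writing $q=2\lambda^2$, we obtain
\[
x\le X(\tau):=R_0+q(e^{2\tau}-1).
\]
Let $\rho=R_0+q$, which is at most $1/8$ for $c_0$ small. Since $dt=d\tau/x\ge d\tau/X$, the bound $x\le2\rho\le1/4$ holds at least until the time
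\[
\int_{R_0}^{2\rho}\frac{dX}{2X(X-R_0+q)}\ge\frac1{10\rho}\int_{R_0}^{2\rho}\Big(\frac1X+\frac1{X-R_0+q}\Big)dX\ge\frac1{10\rho}\log\frac{\rho^2}{R_0q}\gtrsim\mathcal T .
\]
For large $K$ we therefore have $R\le1/2$ up to that time. \qed

\section{Generic data and unbounded frequencies}\label{s:generic}

We prove Theorem \ref{C}. In our units, $g$ now stands for the rescaled density $Kg(K\omega)$, and $\sigma\to0$ as $K\to\infty$. The phrase ``$K$ large'' always means large in terms of the original density only. Fix $\varepsilon=1/100$.

\subsection{Complex frequencies and the exclusion of bipolar states}
Along a characteristic, $\zeta=e^{i\theta}$ solves the Riccati equation
\begin{equation}\label{ric}
\dot\zeta=i\omega\zeta+\tfrac12(z-\bar z\zeta^2).
\end{equation}
Keeping the function $z(t)$ of the given solution, we consider \eqref{ric} also for $y=\im\omega\ge0$ and $|\zeta|\le1$. Solutions satisfy
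\begin{equation}\label{disc}
\begin{aligned}
\frac d{dt}(1-|\zeta|^2)&=2y|\zeta|^2-(1-|\zeta|^2)\re(\bar z\zeta),\\
\frac d{dt}|\zeta_1-\zeta_2|&=-\Big(y+\tfrac12\re\big(\bar z(\zeta_1+\zeta_2)\big)\Big)|\zeta_1-\zeta_2| .
\end{aligned}
\end{equation}
So the open and the closed unit disc are both invariant. The solution $M_t(\omega,\zeta)$ with initial value $\zeta$ is holomorphic in both variables and continuous up to the boundary. Put $\alpha_t(\omega)=M_t(\omega,0)$.

By \eqref{disc}, the quantity $e^{yt}|\zeta_1-\zeta_2|\,(1-|\zeta_1|^2)^{-1/2}(1-|\zeta_2|^2)^{-1/2}$ is nonincreasing. Hence
\begin{equation}\label{contract}
|M_t(\omega,\zeta)-\alpha_t(\omega)|\le e^{-yt}(1-|\zeta|^2)^{-1/2}\qquad(|\zeta|<1).
\end{equation}

We shall use the following standard fact.

\smallskip
\noindent(F) \emph{Let uniformly bounded holomorphic functions on the upper half-plane converge to another such function, pointwise on the line $\im\omega=1$. Then their boundary values converge weakly-$*$ in $L^\infty(\R)$.}
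\smallskip

\noindent Indeed, they converge when tested against translates of the Poisson kernel, and these span a dense subspace of $L^1(\R)$.

\begin{lemma}[\textbf{Ott--Antonsen asymptotics}]\label{OA}
Let $f_0\in X_g$, $k\ge1$ and $\varphi g\in L^1(\R)$. Then
\[
\av{\varphi(\omega)e^{ik\theta}}-\int\varphi\,\alpha_t^k\,g\,d\omega\longrightarrow0\qquad(t\to\infty).
\]
\end{lemma}

\begin{proof}
The difference equals $\iint\big(M_t(\omega,e^{i\theta})^k-\alpha_t(\omega)^k\big)\varphi f_0\,d\theta\,d\omega$, and the first factor is bounded by $2$. By density in $L^1$, we may replace $\varphi f_0$ by $e^{-in\theta}q(\omega)$ with $n\in\mathbb Z$ and $q\in L^1$.

For $n\le0$ the integral in $\theta$ vanishes. For $n\ge1$ it is $2\pi$ times the $n$-th Taylor coefficient of $M_t(\omega,\cdot)^k$. This coefficient is holomorphic in $\omega$ and bounded by $1$. By \eqref{contract}, it tends to $0$ when $\im\omega>0$. Now apply (F).
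\end{proof}

\begin{lemma}[\textbf{No bipolar states at large times}]\label{nobip}
There is $\eta_0\in(0,1/4]$, depending on the original density but not on $K$, with the following property. For every $f_0\in X_g$ there is $t_0$ such that
\[
t\ge t_0\ \text{ and }\ R(t)\le1-\varepsilon\quad\Longrightarrow\quad|\av{e^{2i\theta}}|\le1-2\eta_0 .
\]
At such times $\av{\cos^2\theta}\ge\eta_0$, and $\eta\ge\eta_0$ if $R>0$.
\end{lemma}

\begin{proof}
Consider the holomorphic functions $\alpha$ on the upper half-plane with $|\alpha|\le1$ and $|\int\alpha g|\le1-\varepsilon/2$. By Montel's theorem and (F), the quantity $|\int\alpha^2g|$ attains a maximum over this class.

Suppose the maximum is $1$. Then $\alpha^2$ equals a unimodular constant almost everywhere on $\{g>0\}$, a set of positive Lebesgue measure. By the boundary uniqueness theorem of F. and M. Riesz, $\alpha^2$ is identically that constant. So $\alpha$ is a unimodular constant, contradicting $|\int\alpha g|<1$.

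The maximum is thus at most $1-3\eta_0$ for some $\eta_0\in(0,1/4]$. It is unchanged by dilating $g$, so it does not depend on $K$. Lemma \ref{OA} with $k=1,2$ gives the implication. The last claims follow from the double-angle formulas.
\end{proof}

\begin{corollary}\label{high}
For $K$ large, a solution with $f_0\in X_g$ that violates {\rm(II)} satisfies $R(t)\ge1-\varepsilon$ for all large $t$.
\end{corollary}

\begin{proof}
At some time $R>40\sigma^{2/3}$, so Proposition \ref{lower} applies from that time. Afterwards $R\ge32\sigma^{2/3}\ge2\sigma/\sqrt{\eta_0}$, for $K$ large. By \eqref{dR} and Lemma \ref{nobip}, $\dot R\ge\eta_0R/2$ at every late time at which $R\le1-\varepsilon$.
\end{proof}

\subsection{Convergence to the partially locked state}
Let $\beta(x)=ix+\sqrt{1-x^2}$ be the inverse of the conformal map $\beta\mapsto(\beta-\beta^{-1})/(2i)$ from the right half of the unit disc onto the upper half-plane. It extends continuously to the real line, and
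\[
|\beta|\le1,\qquad\re\beta\ge0,\qquad ix\beta+\tfrac12(1-\beta^2)=0 .
\]
The law \eqref{pls} is a Dirac mass or a Poisson kernel, and $e^{ik\theta}$ has mean $\beta(x)^k$ under it for $k\ge0$. Partially locked states therefore correspond to zeros of
\[
\Phi(R,\Omega)=\int\beta\Big(\frac{\omega-\Omega}R\Big)g\,d\omega-R .
\]
As $K\to\infty$, $\Phi$ converges uniformly on $[1-\varepsilon,1]\times[-\varepsilon,\varepsilon]$ to $\sqrt{1-\Omega^2/R^2}-R-i\Omega/R$. So, for $K$ large, $\re\Phi>0$ on the side $R=1-\varepsilon$, and $\im\Phi$ has opposite signs on the sides $\Omega=\pm\varepsilon$. Also $\re\Phi\le0$ on the side $R=1$. The Poincar\'e--Miranda theorem gives a zero $(R_\infty,\Omega_\infty)$ in this rectangle. We fix one, and put $b_\infty(\omega)=\beta((\omega-\Omega_\infty)/R_\infty)$.

\begin{proposition}\label{conv}
For $K$ large, every solution with $f_0\in X_g$ and $R(t)\ge1-\varepsilon$ for all large $t$ satisfies {\rm(I)}.
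\end{proposition}

\begin{proof}
All limits in this proof are taken as $t\to\infty$, and $C$ denotes universal constants.

\step1{The rotating frame} Let $\Omega=\dot\phi$. Then
\[
R\Omega=\av{v\cos\psi}=\av{\omega\cos\psi}-\tfrac R2\av{\sin2\psi}=\av{\omega\cos\psi}+R\av{(1-\cos\psi)\sin\psi}.
\]
So $|\Omega|\le\sigma/R+1-R$. For $K$ large there is thus a time $t_1$ after which $R\ge1-\varepsilon$ and $|\Omega|\le2\varepsilon$. The function $b(t,\omega)=\alpha_t(\omega)e^{-i\phi(t)}$ solves
\begin{equation}\label{beq}
\dot b=i(\omega-\Omega)b+\tfrac R2(1-b^2).
\end{equation}
Lemma \ref{OA} gives $\int gb=R+o(1)$, and in particular $\im\int gb=o(1)$. Applying it also to the formula for $R\Omega$, we get
\begin{equation}\label{self}
R=\re\int gb+o(1),\qquad\Omega=\frac1R\re\int\omega gb-\frac12\im\int g\,(b-1)^2+o(1).
\end{equation}
The triple $(R_\infty,\Omega_\infty,b_\infty)$ is a stationary solution of \eqref{beq}. It satisfies \eqref{self} with no error terms; for the second identity, integrate \eqref{beq} against $g$ and take imaginary parts.

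Define
\[
\mathcal D=\limsup\big(|R-R_\infty|+|\Omega-\Omega_\infty|\big)<\infty,\qquad u=b-b_\infty .
\]
We will show that $\mathcal D=0$. Subtracting the equations for $b$ and $b_\infty$ gives
\begin{equation}\label{ueq}
\dot u=\Big(i(\omega-\Omega)-\tfrac R2(b+b_\infty)\Big)u+F,\qquad\limsup|F|\le\mathcal D,
\end{equation}
where $F=-i(\Omega-\Omega_\infty)b_\infty+\frac12(R-R_\infty)(1-b_\infty^2)$. Let $n=1-|b|^2>0$. By \eqref{disc}, $-R\re b\le\dot n/n$. Therefore
\begin{equation}\label{factor}
\exp\Big(-\frac12\int_s^tR\re b\Big)\le n(s)^{-1/2}\qquad(t\ge s\ge t_1).
\end{equation}

\step2{Complex frequencies} Let $y=\im\omega\in(0,1]$. By \eqref{disc}, $\dot n\ge2y-3n$, so $\liminf n\ge2y/3$. Apply Duhamel's formula to \eqref{ueq}, using \eqref{factor} and $\re b_\infty\ge0$. This gives
\begin{equation}\label{ucomplex}
\limsup|u|\le2\,\mathcal D\,y^{-3/2}.
\end{equation}

\step3{Small real frequencies} Let $\omega\in[-\varepsilon,\varepsilon]$. The solution of $\dot\psi_*=\omega-\Omega-R\sin\psi_*$ with $\psi_*(t_1)=0$ stays in $[-4\varepsilon,4\varepsilon]$, and $e^{i\psi_*}$ solves \eqref{beq}. By \eqref{disc} and \eqref{factor},
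\[
|b-e^{i\psi_*}|\le2\,n(t_1)^{-1/2}\exp\Big(-\frac12\int_{t_1}^tR\cos\psi_*\Big)\longrightarrow0 .
\]
Hence $|b|\to1$ and $\limsup|b-1|\le4\varepsilon$. Also $|b_\infty|=1$ and $|b_\infty-1|\le4\varepsilon$. Equation \eqref{ueq} now gives $\limsup|u|\le2\mathcal D$.

Since $\re\big(u\,\overline{(b+b_\infty)}\big)=|b|^2-1\to0$, we have $2|\re u|\le|u||b+b_\infty-2|+o(1)$. Writing $V=(b-1)^2-(b_\infty-1)^2=u(b+b_\infty-2)$, we conclude that
\begin{equation}\label{ureal}
\limsup|\re u|\le8\varepsilon\mathcal D,\qquad\limsup|\omega u|\le2\varepsilon\mathcal D,\qquad\limsup|V|\le16\varepsilon\mathcal D .
\end{equation}

\step4{The tails} Fix a smooth cutoff $0\le\chi\le1$, supported in $[-\varepsilon,\varepsilon]$ and equal to $1$ on $[-\varepsilon/2,\varepsilon/2]$. Let $g_1=(1-\chi)g$ and
\[
\gamma=\|g_1\|_{W^{2,1}}+\|\omega g_1\|_{W^{2,1}} .
\]
Undoing the scaling, for $K$ large $\gamma$ is at most a constant times the integral of $\omega^2(g+|g'|+|g''|)$ over $\{|\omega|\ge\varepsilon K/2\}$, taken for the original density. By \eqref{tails}, $\gamma\to0$ as $K\to\infty$.

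Let $h\in W^{2,1}(\R)$. Let $U$ be bounded and holomorphic in the upper half-plane, and continuous up to the boundary. An integration by parts shows that $\int(h+iyh')(x)\,U(x+iy)\,dx$ has $y$-derivative $\int y\,h''(x)U(x+iy)\,dx$. Therefore
\[
\int hU\,dx=\int(h+ih')(x)\,U(x+i)\,dx-\int_0^1\!\!\int y\,h''(x)\,U(x+iy)\,dx\,dy .
\]
We use this with $h=g_1$ or $\omega g_1$, and with $U=u$ or $V$. Note that $|V|\le4|u|\le8$. By \eqref{ucomplex}, Fatou's lemma and $\int_0^1y^{-1/2}dy<\infty$,
\begin{equation}\label{utail}
\limsup\Big(\Big|\int g_1u\Big|+\Big|\int\omega g_1u\Big|+\Big|\int g_1V\Big|\Big)\le C\gamma\mathcal D .
\end{equation}

\step5{Conclusion} Subtract from \eqref{self} its stationary version, and split $g=\chi g+g_1$. Use \eqref{ureal} and Fatou's lemma on the first part, and \eqref{utail} on the second. Replacing $1/R$ by $1/R_\infty$ in front of $\re\int\omega gb_\infty$ costs at most $2\sigma|R-R_\infty|$. We obtain
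\[
\limsup|R-R_\infty|\le(8\varepsilon+C\gamma)\mathcal D,\qquad\limsup|\Omega-\Omega_\infty|\le(12\varepsilon+2\sigma+C\gamma)\mathcal D .
\]
Since $20\varepsilon=1/5$, this forces $\mathcal D=0$ when $K$ is large.

By \eqref{ucomplex} and (F), $b^k\to b_\infty^k$ weakly-$*$ on $\R$ for every $k\ge1$. Lemma \ref{OA} then gives $\av{\varphi(\omega)e^{ik\psi}}\to\int\varphi\,b_\infty^k\,g$ for all bounded continuous $\varphi$. So the rotated solution converges narrowly to $f_\infty$. Its frequency marginal is fixed and has finite variance, so it also converges in $W_2$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Put $r=40\sigma^{2/3}$. For $K$ large we have $r<1-\varepsilon\le R_\infty$, so (I) and (II) exclude each other. By Corollary \ref{high} and Proposition \ref{conv}, (I) holds as soon as $R(t)>r$ at one time. This is an open condition on $f_0$. It remains to approximate each datum satisfying (II) by data that violate it.

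Let $E_0=\eta_0^{3/2}/50$, and take $K$ so large that $\sigma+r\le E_0$ and $r<\eta_0^2/200$. Suppose that $f_0$ satisfies (II). By Lemma \ref{nobip}, $|\av{e^{2i\theta}}|\le1-2\eta_0$ for all $t\ge t_0$.

\step1{The perturbation} For small $\kappa>0$, let $\tilde f$ be the solution whose value at time $t_0$ is the image of $f_{t_0}$ under $(\theta,\omega)\mapsto(\theta+\kappa\cos\theta,\omega)$. Solving backward in time defines $\tilde f_0\in X_g$. As $\kappa\to0$, Gr\"onwall's inequality gives $\tilde z\to z$ uniformly on $[0,t_0]$. So $\tilde f_0$ is the image of $f_0$ under a smooth map that preserves $\omega$ and tends to the identity together with its derivatives. In particular $\tilde f_0\to f_0$ in $L^1$.

Pair the characteristics of the two solutions through the map at time $t_0$, and set
\[
Y=\zeta-\tilde\zeta,\qquad\Delta=\av Y=z-\tilde z,\qquad E=\av{|Y|^2}^{1/2},\qquad p=|\Delta|/E .
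\]
At time $t_0$ we have $Y=-i\kappa e^{i\theta}\cos\theta+O(\kappa^2)$. Hence
\[
\liminf_{\kappa\to0}p(t_0)\ge\av{\cos^2\theta}^{1/2}\ge\sqrt{\eta_0}.
\]
For small $\kappa$ we thus have $0<E(t_0)<E_0$ and $p(t_0)>p_0:=\sqrt{\eta_0}/2$.

\step2{An invariant cone} From \eqref{ric},
\[
\dot Y=\tfrac12\big(\Delta-\bar\Delta\,\zeta\tilde\zeta\big)+\Big(i\omega-\tfrac12\big(\bar z\zeta+\bar{\tilde z}\tilde\zeta\big)\Big)Y .
\]
As long as $E\le E_0$, we have $|z|,|\tilde z|\le r':=r+E_0$ and $|\av{\zeta\tilde\zeta}|\le1-\eta_0$. Using the identity $\bar Y\zeta\tilde\zeta=-Y$ and the Cauchy--Schwarz inequality, we get
\[
\Big|\frac{\dot E}E-p^2\Big|\le r',\qquad\frac d{dt}|\Delta|\ge\frac{\eta_0}2|\Delta|-(\sigma+r')E .
\]
Since $\sigma+r'\le\eta_0^{3/2}/25$, at any time when $p=p_0$ we have
\[
\frac{\dot p}p\ge\frac{\eta_0}2-p_0^2-\frac{\sigma+r'}{p_0}-r'\ge\frac{\eta_0}4-\frac{3\eta_0}{25}>0 .
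\]
So $p\ge p_0$ persists while $E\le E_0$, and during that time $\dot E/E\ge\eta_0/4-r'\ge\eta_0/5$. Hence $E$ reaches $E_0$. At that moment
\[
|\tilde z|\ge p_0E_0-r=\eta_0^2/100-r>r ,
\]
so $\tilde f_0$ violates (II). \qed

\medskip
If $g$ has compact support and $f_0\in C^1$, the same perturbations converge to $f_0$ in $C^1$. So (I) is also open and dense among the $C^1$ data with marginal $g$, which is the class considered in \cite{MP}.

\section{Applications to the particle system}\label{s:particles}

\subsection{Proof of Corollary \ref{D}}
Rescale to $K=1$ and apply Proposition \ref{lower} to the empirical measure. We obtain an interval $J(t)$ of length at most $1/5$, defined for all $t\ge s$. It contains a characteristic of each frequency $\omega_j$, because $W\le R(s)/50$.

Characteristics of equal frequency do not cross. So the lift of $\theta_j$ stays between two consecutive $2\pi$-translates of that characteristic. All phase differences are therefore bounded. Since $\sum_j\theta_j$ is constant, the solution is bounded in $\R^N$. Bounded solutions of \eqref{particle} with centered frequencies converge to an equilibrium, by the \L ojasiewicz theorem; see \cite{HLX} and \cite[Proposition 2.1]{HR}. \qed

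\subsection{The pathwise critical coupling}
Here the frequencies need not be centered. For given initial phases and frequencies, Ha and Ryoo define $\kappa_{pc}$ as the infimum of those $K'$ such that all phase differences converge for every $K>K'$. The weak form of \cite[Conjecture 2.1]{HR} asserts that $\kappa_{pc}\le CD$ for almost all phases and frequencies, with $C$ universal. The strong form takes $C=1$. Both are false.

\begin{proposition}
For every $C>0$ there are $N$ and a nonempty open set of initial phases and frequencies in $\T^N\times\R^N$ on which $\kappa_{pc}>CD$.
\end{proposition}

\begin{proof}
Let $\nu>0$ be small and $N=2n+1\ge\nu^{-3}$. Form two groups of $n$ oscillators, with frequencies within $\nu^5$ of $\pm\nu$ and initial phases within $\nu^5$ of $\pm(\pi/2-\nu)$, respectively. The last oscillator has frequency within $\nu^5$ of $30\nu$, and any phase. Then $D\le32\nu$.

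Let $d$ be the larger of the two group diameters. Let $\pi-2\gamma$ be the phase difference between a fixed member of the first group and a fixed member of the second. Take $K\in[1/2,2]$ and consider the region
\[
\mathcal B=\{\nu/4\le\gamma\le4\nu,\ d\le\nu^2\}.
\]
In $\mathcal B$, expanding \eqref{particle} gives
\[
\dot\gamma=K\gamma-\nu+O(\nu^2),\qquad R=\gamma+O(\nu^2).
\]
For $\vartheta$ in the arc spanned by either group, it also gives
\[
R\cos(\vartheta-\phi)=\gamma^2+O(\nu^3)\ge\nu^2/20 .
\]
By \eqref{pair}, with the coupling $K$ restored, a group diameter equal to $\nu^2$ has upper derivative at most $2\nu^5-K\nu^4/25<0$. So the solution can leave $\mathcal B$ only through $\gamma=\nu/4$ or $\gamma=4\nu$, and it crosses these faces transversally.

The values of $K$ that lead to each exit thus form disjoint, relatively open subsets of $[1/2,2]$. Since $\gamma(0)=\nu+O(\nu^5)$, the first set contains $1/2$ and the second contains $2$. Hence, for some $K\in[1/2,2]$, the solution stays in $\mathcal B$ forever.

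For this $K$ we have $|\dot\theta_j-\omega_j|\le KR\le10\nu$ for all $j$. The last oscillator is then faster than every other by at least $8\nu$, so the phase differences do not converge. Thus $\kappa_{pc}\ge1/2\ge D/(64\nu)$, and $\nu$ is arbitrarily small.
\end{proof}

The exceptional coupling in this example depends on the datum. We have not decided whether, for each \emph{fixed} $K\ge CD$, almost all initial phases lock. Theorem \ref{C} gives a kinetic counterpart of that statement, with a constant that depends on the shape of $g$.

\end{document}
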